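\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
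\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}

\title{Singularities and the Growth of Cohomology of Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex quasi-projective variety, we determine the exponential growth rate of the total Betti number of its configuration spaces. The rate is the largest dimension of local homology that occurs at infinitely many points. In particular, the total Betti number of the unordered configuration spaces is polynomially bounded exactly when the variety is rationally smooth outside a finite set. We deduce this from a necessary and sufficient criterion that applies to every finite simplicial complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth of the cohomology of configuration spaces}

Let $X$ be a space of positive dimension which is a finite simplicial complex, or the complement of a subcomplex in one. Complex quasi-projective varieties have this form \cite{Hir}. We write $\Conf_n(X)$ for the space of $n$ distinct ordered points in $X$, and $\UConf_n(X)$ for its quotient by $\bS_n$. We write $b(-)$ for the sum of the rational Betti numbers of a space or a pair.

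Representation stability describes $H^i(\Conf_n(X))$ when $n$ is much larger than $i$. It is known for manifolds \cite{CEF}, and Tosteson \cite{Tos} extended it to a wide class of singular spaces, including connected normal varieties. In any one degree, these spaces behave like manifolds. However, the cohomology of $\Conf_n(X)$ occupies a range of degrees that widens with $n$, and stability theorems only reach the bottom of that range. Here we measure the whole cohomology, and find that its size is governed by the singularities of $X$.

The \emph{local Betti number} of $x\in X$ is $\beta_x=b(X,X-x)$. Let $\beta(X)$ be the largest integer that equals $\beta_x$ for infinitely many $x$. Put
\[
\gamma(X)=\limsup_{n\to\infty}\Big(\frac{b(\Conf_n X)}{n!}\Big)^{1/n},\qquad
\bar\gamma(X)=\limsup_{n\to\infty}\, b(\UConf_n X)^{1/n}.
\]
Tosteson's criterion for stability concerns the lowest degree in which the pair $(X^n,X^n-\Delta X)$ has cohomology, where $\Delta$ is the diagonal embedding. Our criterion concerns the total size of the same groups, through the number
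\[
\delta(X)=\limsup_{n\to\infty}\, b(X^n,X^n-\Delta X)^{1/n}.
\]

\begin{thm}[Criterion for maximal growth]\label{criterion}
Let $\beta=\beta(X)$. Then $\gamma(X)\le\beta$ and $\bar\gamma(X)\le\beta$. We have $\gamma(X)=\beta$ if and only if
\begin{equation}\tag{$*$}
\delta(X-P)\ge\beta\quad\text{for every finite subset }P\subset X.
\end{equation}
If $\beta\ge2$, then $\bar\gamma(X)=\beta$ is also equivalent to $(*)$. If $\beta=1$, then $b(\UConf_nX)$ is bounded by a polynomial in $n$.
\end{thm}

Complex varieties always satisfy $(*)$. This gives our main result, a purely local formula for both growth rates.

\begin{thm}[Complex varieties]\label{varieties}
Let $X$ be a complex quasi-projective variety of positive dimension, possibly singular or reducible. Then
\[
\gamma(X)=\bar\gamma(X)=\beta(X).
\]
\end{thm}

We call $X$ \emph{rationally smooth} at $x$ if $\beta_x=1$.

\begin{cor}[Dichotomy]\label{dichotomy}
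Let $X$ be as in Theorem \ref{varieties}. If $X$ is rationally smooth outside a finite set, then $b(\UConf_nX)$ is bounded by a polynomial in $n$. Otherwise it grows exponentially, and the rate $\bar\gamma(X)$ is an odd integer $\ge3$.
\end{cor}

The Euler characteristic cannot detect this growth: for any complex variety we have $\chi(\UConf_nX)=\binom{\chi(X)}{n}$.

For an orientable manifold of finite type, Farb and Wolfson bound the Betti numbers $b_i(\UConf_nX)$ by a subexponential function of $i$ that is independent of $n$ \cite[Theorem 3.4]{FW}. Bounds of this type are what turn stability into convergence of point counts. Since $\UConf_nX$ has dimension $n\dim_\R X$, Corollary \ref{dichotomy} shows that no such bound exists for a variety with $\beta(X)>1$, even when its cohomology is representation stable.

At a point of a complex hypersurface, Alexander duality identifies the local homology with the reduced cohomology of the local complement. This makes $\beta$ easy to compute in the next two examples, both of which are contractible.

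\begin{ex}
Let $X$ be the union of the coordinate hyperplanes of $\C^m$, $m\ge2$. A point on exactly $r$ hyperplanes has $\beta_x=2^r-1$. Only the origin lies on all $m$, so $\gamma(X)=\bar\gamma(X)=2^{m-1}-1$.
\end{ex}

\begin{ex}
Let $X$ be the normal variety of singular $m\times m$ matrices, $m\ge 2$. At a matrix of corank $r$ the local complement is homotopy equivalent to $\mathrm{GL}_r(\C)$. Thus again $\gamma(X)=\bar\gamma(X)=2^{m-1}-1$.
\end{ex}

For simplicial complexes the condition $(*)$ can fail, but two punctures repair it.

\begin{ex}\label{fin}
Let $Y$ be a tripod with center $c$. Glue $Y\times[0,1]$ to a $3$-ball by embedding $Y\times 0$ in its boundary. The local homology is constant of dimension $2$ along $c\times[0,1)$, vanishes at $c\times1$, and has dimension at most $1$ elsewhere. A half-open interval has no compactly supported cohomology, so Proposition \ref{dualizing} gives $\delta(X)\le1$. Hence $\gamma(X)<\beta(X)=2$.
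\end{ex}

\begin{cor}\label{punctures}
Let $X$ be as in Theorem \ref{criterion}. Let $x,x'$ be distinct points of one open simplex of $X$, with $\beta_x=\beta(X)$. Then $X'=X-\{x,x'\}$ satisfies $\gamma(X')=\bar\gamma(X')=\beta(X)$.
\end{cor}

\subsection{Sheaves of free Lie algebras}

The homology of the configuration spaces is the homology of a Lie algebra $\fg$, the derived sections of a sheaf on $X$. The stalk of this sheaf at $x$ is the free Lie algebra on the local homology at $x$, so it grows like $\beta_x^n$. The difficulty is to rule out cancellation. Exponential cancellation does happen: a free Lie algebra has finite dimensional homology, and for this reason isolated singularities do not contribute to the answer.

To locate all cancellation of this kind, we study \emph{plateaus}. These are compact connected sets along which the local homology is locally constant of dimension $\beta$, and off which it drops. If there are no plateaus, then $\fg$ is solvable up to exponentially smaller terms, and we show that such a Lie algebra cannot grow faster than its homology. The same argument absorbs plateaus whose monodromy is not unipotent. A unipotent plateau which is acyclic behaves like an isolated singularity and can be punctured. A unipotent plateau which is not acyclic produces exponentially many homology classes, which we detect using cyclic words.

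\subsection{Relationship to other work}

The Lie algebra model is not new. For general spaces and sheaves it is due to Petersen \cite[\S8]{Pet}, who also explains that the dualizing complex recovers the spectral sequence of \cite{Tos}. It extends work of Getzler \cite{Get}, and Knudsen's formula for manifolds \cite{Knu}. We include a short proof in the appendix.

The Euler characteristics of configuration spaces of complexes were computed by Gal \cite{Gal}, and with sheaf coefficients by Hainaut \cite{Hai}. For graphs, An, Drummond-Cole and Knudsen \cite{ADK} found the asymptotics of each Betti number of $\UConf_n$. For a product with $\R$ there is no cancellation at all, as announced in \cite{Tos}; see \cite{Pet,WG} for such degeneration results. We do not know of an earlier determination of the growth rate for general singular varieties.

Our problem is analogous to that of the growth of free loop space homology, see \cite{Lam} and the recent preprint \cite{Loop}. We borrow from that subject the practice of comparing radii of convergence along fibrations. Solvability of the loop space homology of pointed mapping spaces is studied by F\'elix and Tanr\'e \cite{FT}. The classes in Lemma \ref{detect} are a Lie algebra form of the image of Connes' operator on the Hochschild homology of a tensor algebra \cite[\S3.1]{Lod}.

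\subsection{Questions}

Our theorems concern limits superior and coefficients of characteristic zero. Are $\gamma$ and $\bar\gamma$ limits? Does Theorem \ref{varieties} hold over $\mathbb F_p$, with $\beta$ computed from local homology mod $p$? When $(*)$ fails we only prove that $\gamma(X)<\beta(X)$. Is $\gamma(X)=\inf_P\delta(X-P)$ for every finite complex?

\section{Growth of Lie Algebra Homology}

\subsection{Background on weight graded Lie algebras}

From now on coefficients are real, and complexes are graded cohomologically. We write formulas for elements of even degree; the Koszul rule supplies the signs in general. We treat two settings in parallel.

\begin{defn}[Size]
In the \emph{ordered setting}, an object $M$ is a sequence of complexes $M_n$ with actions of $\bS_n$, for $n\ge0$, and the tensor product is defined by induction from $\bS_p\times\bS_q$. In the \emph{unordered setting}, an object is a sequence of complexes, with the usual graded tensor product. We call $n$ the \emph{weight}, and assume that each $H^*(M_n)$ is finite dimensional. The \emph{size} of $M$ is
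\[
|M|=\sum_n\dim H^*(M_n)\,\frac{t^n}{n!}\qquad\text{or}\qquad |M|=\sum_n\dim H^*(M_n)\,t^n,
\]
respectively. The \emph{growth rate} of $M$ is the reciprocal of the radius of convergence of $|M|$.
\end{defn}

Inequalities between series are coefficientwise. We have $|M\otimes N|=|M||N|$. If $M_0=0$, then $|\Sym M|$ equals $\exp|M|$ in the ordered setting, and is at most $\prod_n(1-t^n)^{-\dim H^*(M_n)}$ in the unordered setting.

Fix an integer $\beta\ge1$, with $\beta\ge2$ in the unordered setting. We call an object \emph{small} if its growth rate is less than $\beta$, and \emph{large} otherwise. Small objects are closed under shifts, extensions, tensor products and $\Sym$.

A \emph{Lie algebra} is a differential graded Lie algebra concentrated in positive weights. We write $U\fg$ for its enveloping algebra and $\CE(\fg)$ for its Chevalley--Eilenberg chains. A complex $W$, placed in weight one, generates a tensor algebra $T(W)$ and a free Lie algebra $\Lie(W)$. If $W$ is a graded vector space of dimension $w$, then $|T(W)|=1/(1-wt)$. We use the following standard facts \cite{Qui,Hin,FHT}. They hold in both settings, because the underlying categories are semisimple and the constructions proceed by induction on the weight.
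\begin{enumerate}
\item[(L1)] $\CE$ preserves quasi-isomorphisms, $|\CE(\fg)|\le|\Sym(\fg[1])|$, and $|U\fg|=|\Sym\fg|$. The complex $\CE(\Lie(W))$ is acyclic in weights $\ge2$.
\item[(L2)] Lie algebras form a model category whose weak equivalences are quasi-isomorphisms and whose fibrations are surjections. Each $\fg$ has a cofibrant minimal model, freely generated by an object $E$ with $E[1]\cong H^*(\CE(\fg))$ in positive weights.
\item[(L3)] If $\fg\to\fs$ is a surjection with kernel $\mathfrak a$, then $\CE(\mathfrak a)\to\CE(\fg;U\fs)$ is a quasi-isomorphism. In particular $|\CE(\mathfrak a)|\le|\CE(\fg)|\,|U\fs|$.
\end{enumerate}

Let $\Lie(n)$ be the multilinear part of the free Lie algebra on $n$ letters. Given representations $A(n)$ of $\bS_n$, write $A\otimes\Lie$ for the object whose weight $n$ part is $A(n)\otimes\Lie(n)$ in the ordered setting, and its $\bS_n$-coinvariants in the unordered setting. Thus $\Lie(W)$ is the case $A(n)=W^{\otimes n}$. For a partition $\lambda$, we write $f^\lambda$ for the dimension of the corresponding irreducible representation and $S_\lambda$ for the Schur functor.

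\begin{lem}[Tensor powers]\label{powers}
Let $W_1,\dots,W_c$ be graded vector spaces of dimension at most $\beta$.
\begin{enumerate}
\item Suppose $A(n)$ is a subquotient of $\bigoplus_iW_i^{\otimes n}$. Then the coefficient of $t^n$ in $|A\otimes\Lie|$ is $\frac1n\dim A(n)$, up to an error $O(n^{\beta^2}\beta^{n/2})$ in the unordered setting. So $A\otimes\Lie$ is small if and only if $\limsup\dim A(n)^{1/n}<\beta$.
\item Suppose $\dim W=\beta$ and $\beta-1<\theta<\beta$. Then there are $m\geq 1$ and $\lambda\vdash m$ with $S_\lambda(W)\ne0$ and $f^\lambda>\theta^m$. The functor $S_\lambda$ annihilates every linear map of rank less than $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dim W\le\beta$. Counted with multiplicity, $W^{\otimes n}$ has at most $\dim\Sym^n(\operatorname{End}W)\le(n+1)^{\beta^2}$ irreducible constituents. This proves the first claim of (2). The second holds because a space whose $m$th tensor power has dimension less than $f^\lambda$ is annihilated by $S_\lambda$.

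In the ordered setting (1) follows from $\dim\Lie(n)=(n-1)!$. In the unordered setting, the character formula for $\Lie(n)$ \cite[Chapter 8]{Reu} gives the coefficient as $\frac1n\sum_{d\mid n}\mu(d)\chi_{A(n)}(d^{n/d})$. Suppose $W$ has even dimension $p$ and odd dimension $q$. By the hook theorem \cite{BR}, each box of a constituent $\lambda$ of $W^{\otimes n}$ lies in the first $p$ rows or the first $q$ columns. Such a diagram has at most $p+q\le\beta$ hooks of length $d$. The Murnaghan--Nakayama rule therefore gives $|\chi^\lambda(d^{n/d})|\le\beta^{n/d}$, which bounds the terms with $d\ge2$.
\end{proof}

\subsection{Small Lie algebras}

In this subsection and the next, $W$ is a graded vector space of dimension $\beta$, and we put $L=\Lie(W)$ and $T=T(W)$.

\begin{lem}[Proper quotients]\label{ideal}
If $J\subset T$ is a nonzero two-sided ideal, then $T/J$ is small.
\end{lem}

\begin{proof}
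Choose $m\ge1$ with $J_m\ne0$. Then $T/J$ is a quotient of $\bigoplus_k(T_m/J_m)^{\otimes k}\otimes T_{<m}$. The size of this object is a polynomial divided by $1-ct^m$, where $0\le c<\beta^m$.
\end{proof}

\begin{lem}[Fixed subalgebras]\label{fixed}
Let $g$ be a graded automorphism of $W$ which is not unipotent, and let $L^u\subset L$ be its generalized eigenspace for the eigenvalue $1$. Then any subalgebra $L'\subset L^u$ generated by a small object is small.
\end{lem}

\begin{proof}
The series $e(t)=|L'/[L',L']|$ converges on a disc of radius greater than $1/\beta$. By the Poincar\'e--Birkhoff--Witt theorem, $T$ is free over $UL'$. So $0\to T\otimes W\to T\to\R\to0$ is a free resolution over $UL'$ of length one, and $|UL'|=1/(1-e(t))$. Since $|UL'|\le|T|$, we have $e(1/\beta)\le1$. If $e(1/\beta)<1$, then $UL'$ is small and we are done.

Suppose that $e(1/\beta)=1$. Then
\[
|L/L^u|\le|\Sym(L/L')|=\frac{|T|}{|UL'|}=\frac{1-e(t)}{1-\beta t}
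\]
remains bounded as $t$ increases to $1/\beta$. Let $r_n$ be the codimension of the generalized $1$-eigenspace of $g$ on $W^{\otimes n}$. Tensoring with a complex eigenvector of eigenvalue different from $1$ shows that $r_n\ge\beta^{n-1}-r_{n-1}$. Hence $\sum_nr_n\beta^{-n}/n$ diverges. By Lemma \ref{powers}, so does $|L/L^u|$ at $1/\beta$, a contradiction.
\end{proof}

The next proposition is our main tool for excluding cancellation.

\begin{prop}[Nearly solvable Lie algebras]\label{solvable}
Let $\fg=\fn_0\supset\fn_1\supset\dots\supset\fn_r=0$ be ideals. Suppose each map $\fn_i\to\fn_i/\fn_{i+1}$ factors, in the homotopy category, through a Lie algebra that is small, or abelian with zero differential, or of the form $L^u$ as in Lemma \ref{fixed}. If $\CE(\fg)$ is small, then $\fg$ is small.
\end{prop}

\begin{proof}
We construct morphisms $\fh_i\to\fn_i$ in the homotopy category such that $\CE(\fh_i)$ and the cokernel of $H^*(\fh_i)\to H^*(\fg)$ are small. The case $i=r$ proves the proposition. Begin with $\fh_0=\fg$.

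Given $\fh_i$, replace it by its minimal model. This is generated by a small object, by (L2), and its morphism to the intermediate Lie algebra is represented by an actual map. In the abelian case the image of this map is a quotient of the generators. In the case of $L^u$ the image is small by Lemma \ref{fixed}. So in all three cases $\fh_i\to\fn_i/\fn_{i+1}$ factors through a small Lie algebra $\fs$.

Let $\fh_{i+1}$ be the homotopy fiber of $\fh_i\to\fs$. By (L3), $\CE(\fh_{i+1})$ is small. The morphism $\fh_{i+1}\to\fn_i/\fn_{i+1}$ is null, so $\fh_{i+1}\to\fn_i$ lifts to $\fn_{i+1}$. Finally, the cokernel of $H^*(\fh_{i+1})\to H^*(\fh_i)$ embeds in $H^*(\fs)$.
\end{proof}

\subsection{Cyclic words}

Let $\tr:T\to T/[T,T]$ be the projection onto cyclic words. Suppose $\fg$ is a Lie algebra over a commutative differential graded algebra $B$ of weight zero, and $b\in B$ is a cocycle. For cocycles $x,y\in\fg$, the element
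\[
\zeta_b(x,y)=x\wedge by+y\wedge bx\in\CE(\fg)
\]
is a cycle, because $b[x,y]+b[y,x]=0$. Its class depends only on the classes of $x$ and $y$, and it is natural for $B$-linear maps.

\begin{lem}[Detection]\label{detect}
Let $\ft=L\otimes\R[\eps]/(\eps^2)$, with an $\R[\eps]$-linear differential such that $d\ft\subset\eps L$. In weights $\ge2$ there is a linear map $\kappa:H^*(\CE(\ft))\to T/[T,T]$ such that
\[
\kappa\,\zeta_\eps(x,y)=(\wt x+\wt y)\tr(\bar x\bar y)
\]
for all cocycles $x,y$, where the bar denotes reduction modulo $\eps$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\CE(\ft)$ by the subcomplex of terms with at least two factors in $\eps L$. It contains $\CE(L;\eps L)$ as a subcomplex, with quotient $\CE(L)$. By (L1), $\CE(L;\eps L)\to Q$ is a quasi-isomorphism in weights $\ge2$. Define $\kappa$ on $\CE(L;\eps L)$ by
\[
\kappa(x\wedge\eps y)=\wt(x)\tr(xy),
\]
and by zero on terms with any other number of factors in $L$. Up to sign, the boundary of $x\wedge x'\wedge\eps y$ is
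\[
x'\wedge\eps[x,y]-x\wedge\eps[x',y]+[x,x']\wedge\eps y.
\]
The map $\kappa$ sends this to $\big(-\wt x'-\wt x+(\wt x+\wt x')\big)\tr([x,x']y)=0$. So $\kappa$ passes to cohomology. The image of $\zeta_\eps(x,y)$ in $Q$ is $\bar x\wedge\eps\bar y+\bar y\wedge\eps\bar x$, which gives the formula.
\end{proof}

\begin{prop}[Independence of cyclic words]\label{cyclic}
Let $L'\subset L$ be a large subalgebra, stable under $\ad(a)$ for some nonzero homogeneous $a\in W$. Then the elements $\tr(xy)$ with $x,y\in L'$ span a large subobject of $T/[T,T]$.
\end{prop}

\begin{proof}
In the ordered setting, fix a nonzero $x\in L'_m$ on the labels $1,\dots,m$, and place $y\in L'_n$ on the remaining labels. A cyclic word occurring in $\tr(xy)$ can be cut open in just one way so that the labels $1,\dots,m$ come first. Hence $y\mapsto\tr(xy)$ is injective, which suffices.

In the unordered setting, we replace the labels by long runs of the letter $a$. Choose a homogeneous basis of $W$ containing $a$, and call its elements letters. Fix $1<\theta<\beta$ and $m\ge3$ with $r=\dim L'_m>\theta^m$. Let $Y\subset(L'_m)^{\otimes k}\subset T_{mk}$ be spanned by the brackets of $k$ elements of $L'_m$. This is the degree $k$ part of a free Lie algebra on $r$ generators, so $\dim Y\ge r^k/2k$ for large $k$. It suffices to find $x\in L'$, independent of $k$, such that $y\mapsto\tr(xy)$ is injective on $Y$ for all large $k$. Put $R=2m$. We need three facts.

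(a) \emph{No word occurring in an element of $Y$ contains $a^R$.} Such a run would cover one of the $k$ blocks of length $m$. But $a^m$ occurs in no element of $L_m$, since the free Lie algebra on $a$ vanishes in weights $\ge3$.

(b) \emph{An element of $Y$ is determined by its coefficients on words whose first and last letters differ from $a$.} Let $D$ be the derivation of $L$ that kills $a$ and fixes the other letters. The linear map
\[
w_1w_2\cdots w_m\mapsto[\cdots[Dw_1,w_2],\dots,w_m]
\]
restricts to a derivation on $L$, and so agrees with $D$ there. Thus if all words of $z\in L_m$ begin with $a$, then $Dz=0$. In that case $z$ involves only $a$, so $z=0$. The same holds for last letters. Now apply these statements to the first and last tensor factors of $(L'_m)^{\otimes k}$.

(c) \emph{There are $x\in L'$, of some weight $h$, and a word $\xi$ occurring in $x$, such that $\xi$ begins and ends with $a^R$ and no word of $x$ has fewer letters $a$ than $\xi$.} Take a nonzero $x'\in L'_m$ and let $x=\ad(a)^{4R}x'$. Consider the words of $x'$ with the fewest letters $a$. Write one of them as $a^iua^{j-i}$, where $u$ neither begins nor ends with $a$. Let $c_i$ be the coefficient of $a^iua^{j-i}$ in $x'$, and let $p(z)=\sum_ic_iz^i\ne0$. The corresponding polynomial for $x$ is $p(z)(z-1)^{4R}$ if $a$ is even. If $a$ is odd it is $p(z)(z^2-1)^{2R}$, since $\ad(a)^2=\ad(a^2)$. A nonzero polynomial that vanishes to order at least $2R$ at $z=1$ has at least $2R+1$ terms. At most $2R$ of these terms correspond to words with fewer than $R$ letters $a$ at one end. Any other term gives $\xi$.

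Now let $mk\ge h$ and $y\in Y$. Let $w$ be a word of length $mk$ whose first and last letters differ from $a$. We claim that no nontrivial rotation of $\xi w$ occurs in $xy$. Write such a rotation as $\xi'w'$, with $\xi'$ of length $h$. If the rotation is by fewer than $R$ places in either direction, then $\xi'$ has lost some letters $a$ from one end of $\xi$, and has gained as many letters from an end of $w$. So $\xi'$ has fewer letters $a$ than $\xi$, and by (c) it does not occur in $x$. For any other rotation, $w'$ contains the first $R$ or the last $R$ letters of $\xi$, and by (a) it does not occur in $y$.

The signed sum over all rotations annihilates $[T,T]$. When it is applied to $xy$, the claim shows that the coefficient of $\xi w$ is the coefficient of $\xi$ in $x$ times the coefficient of $w$ in $y$. By (b), $\tr(xy)=0$ implies $y=0$.
\end{proof}

\section{Homological criteria for growth}

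In this section we prove the criterion with coefficients in a constructible complex, and then specialize to the dualizing complex. We first study the effect of deleting a vertex, then treat plateaus, and finally apply Proposition \ref{solvable} to what remains.

Let $K\subset\R^N$ be a finite simplicial complex. Let $\cF$ be a bounded complex of sheaves on $K$, whose cohomology sheaves are locally constant of finite rank on each open simplex. Write $W_\sigma$ for the cohomology of the stalk of $\cF[-1]$ on $\sigma$, and call $\dim W_\sigma$ the \emph{rank} of $\sigma$. If $\sigma$ is a face of $\tau$, there is a specialization map $W_\sigma\to W_\tau$. For a set $P$ of vertices, let $\cF^P$ be the extension by zero of $\cF|_{K-P}$.

Let $\beta$ be the largest rank of a simplex of positive dimension. As before, we assume that $\beta\ge1$, and that $\beta\ge2$ in the unordered setting. The words small and large refer to this $\beta$.

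\begin{defn}[Lie algebra of sections]
Let $\Omega$ be the sheaf-theoretic restriction to $K$ of the de Rham complex of $\R^N$. For a locally closed union $Z$ of open simplices, put
\[
\fg(Z)=\Gamma_c\big(Z,\Omega\otimes\Lie(\cF[-1])\big),\qquad C(\cF)=\CE(\fg(K)).
\]
\end{defn}

The sheaves $\Omega^i\otimes\cG$ are soft for every sheaf $\cG$. Hence $H^*(\fg(Z))=A\otimes\Lie$, where $A(n)=H_c^*(Z,\cF[-1]^{\otimes n})$. Likewise, if $Z'$ is closed in $Z$, then $\fg(Z-Z')$ is an ideal of $\fg(Z)$ with quotient $\fg(Z')$. Note that $C(\cF^P)=\CE(\fg(K-P))$.

\begin{lem}[Deleting a vertex]\label{delete}
Let $v$ be a vertex of rank $w$.
\begin{enumerate}
\item We have $|C(\cF)|\le(1+wt)\,|C(\cF^v)|$.
\item The growth rate of $C(\cF)$ is at most $\beta$.
\item If $w>\beta$ and $C(\cF)$ is small, then $C(\cF^v)$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a projection from the stalk of $\cF[-1]$ at $v$ onto its cohomology $W_v$. Evaluation at $v$ then gives a surjection $\fg(K)\to\Lie(W_v)$, whose kernel is quasi-isomorphic to $\fg(K-v)$. Put $T=T(W_v)$. By (L3),
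\[
M:=H^*(C(\cF^v))\cong H^*(\CE(\fg(K);T)),
\]
so $M$ is a right $T$-module. Let $\mu:M\otimes W_v\to M$ be the multiplication. The exact sequence $0\to T\otimes W_v\to T\to\R\to0$ gives the first identity below, and the second is a dimension count:
\begin{equation}\label{mu}
|C(\cF)|=|\ker\mu|+|\coker\mu|,\qquad(1-wt)\,|M|=|\coker\mu|-|\ker\mu|.
\end{equation}
This proves (1). By (1), we may delete all vertices in proving (2). Then all ranks are at most $\beta$, so $\fg(K)$ has growth rate at most $\beta$, and (L1) applies.

Under the hypotheses of (3), equation \eqref{mu} shows that $(1-wt)|M|$ is holomorphic on a disc of radius greater than $1/\beta$. It vanishes at $t=1/w$, because $|M|$ converges there by (2). So $|M|$ is holomorphic on the same disc.
\end{proof}

In the next definition, and in the four statements that follow it, we assume that every vertex has rank at most $\beta$.

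\begin{defn}[Plateau]
A \emph{plateau} is a nonempty connected subcomplex $S\subset K$ whose simplices have rank $\beta$, such that for $\sigma\in S$ a specialization map $W_\sigma\to W_\tau$ is invertible exactly when $\tau\in S$. The cohomology sheaves of $\cF|_S$ are then locally constant. We call $S$ \emph{unipotent} if every loop in $S$ has unipotent monodromy.
\end{defn}

Distinct plateaus are disjoint. Deleting a vertex of a plateau destroys that plateau and creates no new one. If $S$ is unipotent, then by Kolchin's theorem and truncation, $\cF|_S$ is built by successive cones from $\beta$ shifts of the constant sheaf.

\begin{lem}[Classes supported on a plateau]\label{supported}
Let $S$ be a unipotent plateau and $s\in S$ a vertex. Let $L^S$ be the image of the map
\[
H_S^*(K,\Lie(\cF[-1]))\to\Lie(W_s).
\]
Then $L^S$ is a large subalgebra, stable under $\ad(a)$ for some nonzero homogeneous $a\in W_s$. Each element of $L^S$ lifts to a cocycle of $\fg(K)$ supported in any given neighborhood of $S$.
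\end{lem}

\begin{proof}
For an open neighborhood $O$ of $S$, the map $H_S^*(K,-)\to H^*(K,-)$ factors through $H_c^*(O,-)$. This proves the last statement. Classes supported on $S$ are closed under products, and under multiplication by classes on $S$. So $L^S$ is a subalgebra. By unipotence, the lowest cohomology sheaf of $\cF[-1]|_S$ has a nonzero section. This section defines a class in $H^*(S,\cF[-1])$, and we let $a$ be its stalk at $s$.

Choose $\theta$, $m$ and $\lambda$ for $W_s$ as in Lemma \ref{powers}(2), and let $\cG=S_\lambda(\cF[-1])$. In the same way there is a class $u\in H^*(S,\cG)$ with nonzero stalk at $s$. Extend $u$ to a neighborhood $O$ of $S$. A specialization map from a simplex in $S$ to a simplex outside $S$ has rank less than $\beta$, so it induces zero on $\cG$. After shrinking $O$, the stalks of $u$ therefore vanish on $O-S$.

Thus $u|_{O-S}$ has positive filtration in the hypercohomology spectral sequence. This filtration is multiplicative and has length at most $\dim K$. So for $k>\dim K$, the class $u^k\in H^*(O,\cG^{\otimes k})$ vanishes on $O-S$, and lifts to $H_S^*(K,\cG^{\otimes k})$. Its stalk at $s$ is nonzero.

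The complex $\cF[-1]^{\otimes mk}$ has $(f^\lambda)^k$ copies of $\cG^{\otimes k}$ as a direct summand. Hence the image of $H_S^*(K,\cF[-1]^{\otimes mk})$ in $W_s^{\otimes mk}$ has dimension greater than $\theta^{mk}$. As $\theta<\beta$ may be taken arbitrarily close to $\beta$, Lemma \ref{powers}(1) shows that $L^S$ is large.
\end{proof}

\begin{prop}[Plateaus with cohomology]\label{essential}
If $S$ is a unipotent plateau and $\tilde H^*(S,\R)\ne0$, then $C(\cF)$ is large.
\end{prop}

\begin{proof}
Fix a vertex $s\in S$, and put $L=\Lie(W_s)$ and $T=T(W_s)$. Let $B\to\Gamma(S,\Omega)$ be a minimal Sullivan model. Then $B^0=\R$, the differential of $B$ is decomposable, and $B$ has a closed generator $b$ of positive degree. Sending $b$ to $\eps$ and the other generators to zero defines a map $B\to\R[\eps]/(\eps^2)$.

Recall that $\cF[-1]|_S$ is built from $\beta$ shifts of the constant sheaf. Since $H^*(B)=H^*(S,\R)$, we can carry out the same sequence of cones in $B$-modules. We obtain a semifree $B$-module $N$ with $\beta$ generators, and a $B$-linear chain map $N\to\Gamma(S,\Omega\otimes\cF[-1])$ which induces a quasi-isomorphism $\Omega\otimes_BN\to\Omega\otimes\cF[-1]$ on $S$. The complex $N\otimes_B\R$ has dimension $\beta$ and cohomology $W_s$, so it is $W_s$ with zero differential.

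Let $\mathfrak m$ be the free Lie algebra on $N$ over $B$. Then $\mathfrak m\to\fg(S)$ is a $B$-linear quasi-isomorphism, compatible with evaluation at $s$. The Lie algebra $\ft=\mathfrak m\otimes_B\R[\eps]/(\eps^2)$ has the form required by Lemma \ref{detect}. So in weights $\ge2$ we have a linear map
\[
H^*(C(\cF))\to H^*(\CE(\fg(S)))\cong H^*(\CE(\mathfrak m))\to H^*(\CE(\ft))\xrightarrow{\ \kappa\ }T/[T,T].
\]

The image of $b$ in $\Gamma(S,\Omega)$ extends to a closed form on a neighborhood $O$ of $S$. Given $\bar x,\bar y\in L^S$, lift them to cocycles $x,y\in\fg(K)$ supported in $O$. Then $bx$ and $by$ are defined on all of $K$, and $\zeta_b(x,y)$ is a cycle of $C(\cF)$. By naturality, our map sends it to a nonzero multiple of $\tr(\bar x\bar y)$. The image is therefore large, by Lemma \ref{supported} and Proposition \ref{cyclic}.
\end{proof}

\begin{prop}[Acyclic plateaus]\label{acyclic}
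Let $S$ be a unipotent plateau with $\tilde H^*(S,\R)=0$, and let $s\in S$ be a vertex. If $C(\cF)$ is small, then $C(\cF^s)$ is small.
\end{prop}

\begin{proof}
We use the module $M=H^*(\CE(\fg(K);T))$ from the proof of Lemma \ref{delete}, with $v=s$. Since $S$ is acyclic and unipotent, $\fg(S-s)$ is acyclic. So every class in $M$ has a representative $c\otimes1$ with $c\in\CE(\fg(K-S))$.

The element $c$ involves finitely many sections, each with compact support in $K-S$. Given $\bar u\in L^S$, lift it to a cocycle $u\in\fg(K)$ whose support misses these supports. Then $u$ acts on $c\otimes1$ by sending it to $c\otimes\bar u$. By Cartan's homotopy formula, cocycles of $\fg(K)$ act by zero on $M$. Hence $M\cdot\bar u=0$.

The annihilator $J$ of $M$ is thus a nonzero two-sided ideal of $T$. The module $M$ is generated by a lift of $\coker\mu$, so $|M|\le|\coker\mu|\,|T/J|$. Both factors are small, by \eqref{mu} and Lemma \ref{ideal}.
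\end{proof}

\begin{lem}[Absence of plateaus]\label{forest}
Suppose that $\cF$ has no plateau. Then there is a subcomplex $Z\subset K$, containing all the vertices, such that $\fg(Z)$ is small.
\end{lem}

\begin{proof}
Call an edge $e$ \emph{good at} its endpoint $v$ if $v$ has rank $\beta$ and $W_v\to W_e$ is invertible. Consider the graph formed by the vertices of rank $\beta$ and the edges that are good at both ends. We claim that each component $V$ of this graph has a vertex $v$ with an edge that is good at $v$, but not at its other end.

Suppose not. Let $S$ be the set of simplices $\tau$ such that $W_v\to W_\tau$ is invertible for some vertex $v$ of $\tau$ lying in $V$. Since all ranks are at most $\beta$, any factorization of this map through a face of $\tau$ consists of invertible maps. So each edge of $\tau$ through $v$ is good at $v$, and hence at both ends. It follows that all vertices of $\tau$ lie in $V$, that all faces of $\tau$ lie in $S$, and that the specialization maps among them are invertible. Thus $S$ is a plateau, a contradiction.

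In each component choose a vertex $v$ and an edge $e(v)$ as in the claim, together with a spanning tree rooted at $v$. For every other vertex $v'$ of the component, let $e(v')$ be the first edge of the path from $v'$ to the root. Let $Z$ consist of all the vertices of $K$ and all these edges. The cohomology $H^*(Z,\cF[-1]^{\otimes n})$ is assembled from the kernel and the cokernel of a map
\[
\bigoplus_vW_v^{\otimes n}\longrightarrow\bigoplus_{v\text{ of rank }\beta}W_{e(v)}^{\otimes n}.
\]
A block of this map has rank at most $(\beta-1)^n$ unless its edge is good at its vertex. Replace all such blocks by zero. On the vertices of rank $\beta$, the resulting map is block triangular with invertible diagonal. Each remaining vertex contributes a space of dimension at most $(\beta-1)^n$. So the cohomology has dimension $O((\beta-1)^n)$, and $\fg(Z)$ is small.
\end{proof}

We now allow the vertices to have arbitrary rank again.

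\begin{thm}[Criterion with sheaf coefficients]\label{sheafcriterion}
The object $C(\cF)$ is small if and only if there is a set $P$ of vertices such that
\[
\limsup_{n\to\infty}\,\big(\dim H^*(K,(\cF^P)^{\otimes n})\big)^{1/n}<\beta.
\]
\end{thm}

\begin{proof}
Suppose such a $P$ exists. In both settings the coefficient of $t^n$ in $|A\otimes\Lie|$ is at most $\dim A(n)$, so $\fg(K-P)$ is small. Then $C(\cF^P)$ is small by (L1), and $C(\cF)$ is small by Lemma \ref{delete}(1).

Conversely, suppose that $C(\cF)$ is small. Delete the vertices of rank greater than $\beta$, one at a time. By Lemma \ref{delete}(3) this preserves smallness. By Proposition \ref{essential}, every unipotent plateau is now acyclic. By Proposition \ref{acyclic}, we may delete a vertex from each of them, again preserving smallness. So we may assume that all ranks are at most $\beta$ and that no plateau is unipotent. By Lemma \ref{powers}(1), it remains to show that $\fg(K)$ is small.

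Let $Q$ consist of one vertex from each plateau. Then $\cF^Q$ has no plateau; let $Z$ be the subcomplex that Lemma \ref{forest} provides for it. Remove from $K$ the points of $Q$ one at a time, then $Z-Q$, and then the remaining open simplices in order of increasing dimension. This gives a chain of ideals of $\fg(K)$, and we check that it satisfies the hypothesis of Proposition \ref{solvable}.

For $s\in Q$ the quotient is $\fg(s)\simeq L=\Lie(W_s)$. Choose a loop $\ell$ at $s$ in its plateau, with monodromy $g$ that is not unipotent, and parametrize it smoothly as a map to $\R^N$. Evaluation at $s$ factors through
\[
\Gamma\big(S^1,\Omega_{S^1}\otimes\Lie(\ell^*\cF[-1])\big).
\]
On a circle, a complex with locally constant cohomology is quasi-isomorphic to its cohomology. So we may replace $\Lie(\ell^*\cF[-1])$ by the local system with fiber $L$ and monodromy $g$. The inclusion of its unipotent part, which has fiber $L^u$, induces an isomorphism on cohomology. Hence $\fg(K)\to\fg(s)$ factors through $L^u$ in the homotopy category.

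The quotient $\fg(Z-Q)$ is small by the choice of $Z$. For an open simplex $\sigma$ of positive dimension, $\fg(\sigma)$ is quasi-isomorphic to $\Omega_c^*(\sigma)\otimes\Lie(W_\sigma)$, where $\Omega_c^*(\sigma)$ is the algebra of compactly supported forms on $\sigma$. A top-degree form with nonzero integral spans a quasi-isomorphic subalgebra with zero product. So $\fg(\sigma)$ is quasi-isomorphic to an abelian Lie algebra with zero differential. Proposition \ref{solvable} now shows that $\fg(K)$ is small.
\end{proof}

For complex varieties, the growth condition follows from the existence of fundamental classes.

\begin{prop}[Nonvanishing on varieties]\label{nonvanishing}
Suppose that $K$ triangulates a complex projective variety, and that $\cF$ is obtained by extension of scalars from an algebraically constructible complex of abelian groups. Then
\[
\limsup_{n\to\infty}\,\big(\dim H^*(K,\cF^{\otimes n})\big)^{1/n}\ge\beta.
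\]
\end{prop}

\begin{proof}
Apply Lemma \ref{powers}(2) to the cohomology of a stalk of $\cF$ of rank $\beta$. We obtain $\lambda\vdash m$ with $f^\lambda>\theta^m$ and $\cG=S_\lambda(\cF)\not\simeq0$. Since $\cF^{\otimes mk}$ has $(f^\lambda)^k$ copies of $\cG^{\otimes k}$ as a direct summand, it suffices to show that $H^*(K,\cG^{\otimes k})\ne0$ for infinitely many $k$.

Let $\cH^j(\cG)$ be the highest nonzero cohomology sheaf of $\cG$. Let $Y$ be the closure of the set where it is nonzero, and let $e=\dim_\C Y$. Consider the spectral sequence
\[
E_2^{p,q}=H^p(K,\cH^q(\cG^{\otimes k}))\Longrightarrow H^{p+q}(K,\cG^{\otimes k}).
\]
Its top row is $q=kj$. For $q>kj-k$ the sheaf $\cH^q(\cG^{\otimes k})$ is supported on $Y$, so $E_2^{p,q}=0$ when $p>2e$. Hence if $k>\dim K$, no differential enters or leaves $E_2^{2e,kj}$.

Choose a smooth Zariski open $Y^\circ\subset Y$ of pure dimension $e$, with complement of smaller dimension, on which the integral cohomology sheaves are locally constant. On $Y^\circ$ the sheaf $\cH^j(\cG)$ is a local system $N$ whose monodromy preserves a lattice. We have $E_2^{2e,kj}=H_c^{2e}(Y^\circ,N^{\otimes k})$. By Poincar\'e duality, this is the sum over the components of $Y^\circ$ of the coinvariants of $N^{\otimes k}$. If $N$ has rank $r>0$ on some component, then $(\det N)^{\otimes2}$ is a trivial quotient of $N^{\otimes2r}$ there. So $E_2^{2e,kj}\ne0$ whenever $2r$ divides $k$.
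\end{proof}

It remains to deduce the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $X$ as the complement of a subcomplex of $K$, and let $\cF$ be the extension by zero of the dualizing complex $\omega_X$. By Proposition \ref{dualizing}, the rank of $\cF$ at $x\in X$ is $\beta_x$, so $\beta=\beta(X)$. By Propositions \ref{model} and \ref{dualizing}, the growth rate of $C(\cF)$ is $\gamma(X)$ in the ordered setting and $\bar\gamma(X)$ in the unordered setting. Moreover, the limit superior in Theorem \ref{sheafcriterion} is $\delta(X-P)$. Any finite set becomes a set of vertices after subdivision. So Lemma \ref{delete}(2) and Theorem \ref{sheafcriterion} prove every assertion, apart from the unordered case with $\beta=1$.

In that case, note that Lemma \ref{delete}(1) does not depend on $\beta$, and delete all the vertices. In the unordered setting, the free Lie algebra on a space of dimension at most $1$ is finite dimensional. So $H^*(\fg(K))$ is finite dimensional, and (L1) gives a polynomial bound.
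\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}]
Triangulate a projective closure of $X$, compatibly with $X$ and with a given finite set $P$. Proposition \ref{nonvanishing}, applied to the extension by zero of $\omega_{X-P}$, gives $\delta(X-P)\ge\beta(X)$. Now apply Theorem \ref{criterion}. When $\beta(X)=1$ we have $\bar\gamma(X)=1$, because the configuration spaces are nonempty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
The link of a point in a complex variety has Euler characteristic zero \cite{Sul}. So the local homology has Euler characteristic $1$, and every $\beta_x$ is odd. Thus $\beta(X)$ is odd, and it equals $1$ exactly when $X$ is rationally smooth outside a finite set. Apply Theorems \ref{criterion} and \ref{varieties}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{punctures}]
We verify $(*)$ for $X'$. Let $P\subset X$ be a finite set containing $x$ and $x'$. Choose distinct $y,y'\in P$ in the given open simplex, joined by an arc in that simplex whose interior misses $P$. Let $\cG$ be the dualizing complex of $X-(P-\{y,y'\})$, extended by zero to $K$. It is constant along the arc. So the image of $H^*(K,\cG^{\otimes n})$ in the sum of the stalks at $y$ and $y'$ has dimension at most $\beta^n$, while that sum has dimension $2\beta^n$. The long exact sequence for deleting $y$ and $y'$ gives $\delta(X-P)\ge\beta$.
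\end{proof}

\appendix

\section{Background on the Lie Algebra Model}

We keep the notation of Section 3. The following is a special case of Petersen's theorem \cite[\S8]{Pet}.

\begin{prop}[Lie algebra model]\label{model}
In the ordered setting, the cohomology of $C(\cF)_n$ is equivariantly isomorphic to $H_c^*(\Conf_n(K),\cF^{\boxtimes n})$. In the unordered setting it is isomorphic to the $\bS_n$-coinvariants of this group.
\end{prop}

\begin{proof}
Taking coinvariants is exact and symmetric monoidal, so it suffices to treat the ordered setting. Put $\mathcal L=\Omega\otimes\Lie(\cF[-1])$. For a set partition $\pi$ of $\{1,\dots,n\}$, let $\Delta_\pi:K^\pi\to K^n$ be the corresponding diagonal. The Chevalley--Eilenberg formula defines a differential on
\[
\mathcal C=\bigoplus_\pi\Delta_{\pi*}\Big(\mathop{\boxtimes}_{I\in\pi}\mathcal L_I[1]\Big),
\]
where merging two blocks means restricting to their diagonal and applying the bracket. The natural map $C(\cF)_n\to R\Gamma(K^n,\mathcal C)$ is a quasi-isomorphism, by the K\"unneth formula applied to each summand.

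The stalk of $\mathcal C$ at $(x_1,\dots,x_n)$ is a tensor product over the distinct points $p$ among the $x_i$. The factor for $p$ is the part of $\CE(\mathcal L_p)$ on the set of labels $\{i:x_i=p\}$. The Lie algebra $\mathcal L_p$ is quasi-isomorphic to a free one, so by (L1) this factor is acyclic when there are at least two labels. Thus $\mathcal C$ is acyclic off $\Conf_n(K)$. On $\Conf_n(K)$ it is quasi-isomorphic to $\cF^{\boxtimes n}$.
\end{proof}

\begin{prop}[Dualizing complexes]\label{dualizing}
Let $Y$ be the complement of a subcomplex in a finite simplicial complex. The stalk of $\cH^{-i}(\omega_Y)$ at $y$ is $H_i(Y,Y-y)$, and there are equivariant isomorphisms
\[
H_c^{-i}(\Conf_n(Y),\omega_Y^{\boxtimes n})\cong H_i(\Conf_nY),\qquad
H_c^{-i}(Y,\omega_Y^{\otimes n})\cong H_i(Y^n,Y^n-\Delta Y).
\]
\end{prop}

\begin{proof}
For an open subset $O$ of a polyhedron, $H_c^{-i}(O,\omega)=H_i(O)$ naturally in $O$, and $\omega_{Y^n}\simeq\omega_Y^{\boxtimes n}$ \cite[Chapter III]{KS}. This gives the first isomorphism. The long exact sequence of an open set and its closed complement gives the other two statements, when applied to $y\in Y$ and to $\Delta Y\subset Y^n$.
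\end{proof}

\end{document}
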